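\documentclass[prd, onecolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bpf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Continuous-Time Recurrent Neural Networks That Track Einstein's Field Equations for All Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Bianchi class A Einstein equations can be represented by a continuous-time recurrent neural network (CTRNN) to any accuracy on an infinite time interval. Given a bounded region of state space and a tolerance $\varepsilon$, one network of 4110 logistic neurons stays within $\varepsilon$ of every solution for as long as that solution remains in the region, for every Bianchi type and every $\gamma\in[0,2]$. The number of neurons does not depend on $\varepsilon$, and the initial state of the network is a H\"older continuous function of the cosmological data. This follows from an infinite-time version of the Funahashi--Nakamura theorem which holds for every $C^1$ vector field, with no stability hypothesis and no exceptional initial conditions. In particular, it applies to Mixmaster oscillations. We also show that a network obtained by fitting the vector field alone has worst-case error at least $1/2$ for Bianchi Type I, however many neurons it has. We close with the limitations of the construction and some open questions.
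\end{abstract}
\maketitle

\section{Introduction}
Neural networks are now widely used as models of the differential equations of physics. This use is normally justified by approximation theorems which hold on a finite interval of time. In cosmology, however, the main questions concern the distant future and the approach to the initial singularity, and both lie at infinite values of the natural time variable. A small error in the vector field can destroy a circle of equilibria or change the order of a sequence of oscillations, so a finite-time theorem says little about either limit.

Funahashi and Nakamura \cite{funahashi} proved that the output neurons of a suitably initialized CTRNN approximate the trajectories of a smooth system on a finite interval. Kohli \cite{kohli} used this result to propose a five-neuron form of the Bianchi class A equations, and fitted its parameters numerically for Types I and II, separately for each equation of state and without an error bound. Hanson and Raginsky \cite{hanson} obtained infinite-time approximation for incrementally stable systems. Recently, S\'agodi and Park \cite{sagodi} obtained it for neural differential equations when the target is Morse--Smale or has a normally hyperbolic continuous attractor of a suitable kind. Their theorems, the closest to ours that we know, work in the original state space, allow a small set of exceptional initial data, and exclude chaotic targets. Li and Matzakos \cite{li} reach long times by restarting from the true state or by using a stable periodic orbit, while \'Alvarez-L\'opez, Ortega, and Rossmannek \cite{alvarez} study CTRNNs which are continually driven by observations of the flow. In a different direction, Bournez and Pouly \cite{bournez} constructed a polynomial differential equation whose solutions approximate any given continuous function for all time, the function being stored in the initial condition. Their system is not a CTRNN, and its outputs obey no prescribed field equation.

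In this paper, we remove the restriction to finite time from the Funahashi--Nakamura theorem for arbitrary $C^1$ vector fields, and apply the result to Einstein's equations. The network is autonomous and has exactly the architecture used in \cite{kohli}. One group of hidden neurons approximates the vector field. A second, chaotic, group supplies a small correction which cancels the accumulated error, and we show that its initial state can be chosen continuously in the initial data.

\section{Mathematical Necessities}
We work with Hubble-normalized variables $(\Sigma_+,\Sigma_-,N_1,N_2,N_3)$ and a non-tilted perfect fluid with equation of state parameter $\gamma\in[0,2]$. A prime on these variables denotes the derivative with respect to the dimensionless Hubble time $t$. The class A equations are \cite{hsu,ellis}
\begin{equation}
\label{eq:einstein}
\Sigma_\pm'=-(2-q)\Sigma_\pm-S_\pm,\qquad N_1'=(q-4\Sigma_+)N_1,\qquad N_{2,3}'=(q+2\Sigma_+\pm2\sqrt3\,\Sigma_-)N_{2,3},
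\end{equation}
where, with $\Sigma^2=\Sigma_+^2+\Sigma_-^2$,
\begin{gather*}
S_+=\tfrac16\left[(N_2-N_3)^2-N_1(2N_1-N_2-N_3)\right],\qquad S_-=\tfrac1{2\sqrt3}(N_3-N_2)(N_1-N_2-N_3),\\
q=\tfrac12(3\gamma-2)(1-K)+\tfrac32(2-\gamma)\Sigma^2,\qquad K=\tfrac1{12}\left[N_1^2+N_2^2+N_3^2-2(N_1N_2+N_2N_3+N_3N_1)\right].
\end{gather*}
Physical states satisfy
\begin{equation}
\label{eq:omega}
\Omega=1-\Sigma^2-K\ge0 .
\end{equation}

A CTRNN with $\mathcal N$ neurons and no external input is a system
\begin{equation}
\label{eq:ctrnn}
y_i'=\frac1{\tau_i}\Big[-y_i+\sum_{j=1}^{\mathcal N}w_i^j\,\sigma(y_j+\theta_j)\Big],\qquad \sigma(s)=\frac1{1+e^{-s}} .
\end{equation}
In the networks we construct, all $\tau_i$ have a common value $\tau$. The first $n$ neurons $u=(y_1,\dots,y_n)$ are the outputs. We write $|\cdot|$ for the maximum norm of a real vector, and $Q_R=[-R,R]^n$. A finite set of monomials is called \emph{closed} if it contains every monomial that divides one of its members.

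\begin{theorem}
\label{thm:main}
Let $X$ be a $C^1$ vector field on $\R^n$, and let $R>0$ and $\varepsilon,\alpha\in(0,1)$. There are a CTRNN and a map $E:Q_R\to\R^{\mathcal N}$, H\"older continuous with exponent $\alpha$, whose first $n$ components are the identity, such that the following hold.

(a) Let $x(t)$ solve $x'=X(x)$ and lie in $Q_R$ for $0\le t<T$, where $T\le\infty$. The network solution with $y(0)=E(x(0))$ satisfies
\[
|u(t)-x(t)|\le\varepsilon\qquad(0\le t<T).
\]

(b) For every network solution there is a constant $C$ such that $|u'-X(u)|\le\varepsilon+Ce^{-t/\tau}$ whenever $t\ge0$ and $u(t)\in Q_{R+1}$. If $y(0)\in E(Q_R)$, then $C=0$.

(c) If $X$ is polynomial, and $\mathcal M$ is a closed set containing $x_1,\dots,x_n$ and the monomials of $X$, one may take
\begin{equation}
\label{eq:count}
\mathcal N=n+\#\mathcal M+14+51\,n(2n+1).
\end{equation}
\end{theorem}

Part (a) says that the network follows every solution. Part (b) is a converse: after a transient, the outputs solve the equations up to a small residual in $Q_{R+1}$, whatever the initial state.

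To apply the theorem, we adjoin $\gamma'=0$ to Eqs.~(\ref{eq:einstein}), so that $n=6$. The right-hand sides are cubic in the five geometric variables and affine in $\gamma$, so we may take $\#\mathcal M=2\binom83=112$. Equation (\ref{eq:count}) then gives the following.

\begin{corollary}
\label{cor:einstein}
For every $R\ge2$ and $\varepsilon,\alpha\in(0,1)$, there is a CTRNN with $4110$ neurons for which (a) and (b) hold for Eqs.~(\ref{eq:einstein}), with the same weights for all class A types and all $\gamma\in[0,2]$. The same is true for the time-reversed equations.
\end{corollary}

In the next three subsections we prove Theorem \ref{thm:main}. We then turn to the individual Bianchi types.

\subsection{Networks for Polynomial Vector Fields}
We call a function $\sigma(a\cdot v+\theta)$ of $v\in\R^d$ a \emph{unit}, and we call
\begin{equation}
\label{eq:field}
F(v)=-\mu v+\sum_{j=1}^m c_j\,\sigma(a_j\cdot v+\theta_j),\qquad \mu>0,\quad a_j,c_j\in\R^d,
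\end{equation}
a \emph{sigmoid field} with rate $\mu$ and $m$ units. Both lemmas in this subsection are standard. The first is the embedding used in \cite{funahashi}, and the second is the finite-difference argument of \cite{mhaskar,pinkus}.

\begin{lemma}
\label{lem:embed}
For $n\le d$, the linear map $v\mapsto(v_1,\dots,v_n,a_1\cdot v,\dots,a_m\cdot v)$ sends solutions of $v'=F(v)$ to solutions of a CTRNN with $n+m$ neurons and $\tau=1/\mu$. If $a_l\cdot v$ involves only $v_1,\dots,v_n$, then $y_{n+l}-a_l\cdot u$ is a constant multiple of $e^{-t/\tau}$ along every solution of this CTRNN.
\end{lemma}

\bpf Give neuron $n+j$ the bias $\theta_j$. Put $w_i^{n+j}=\tau(c_j)_i$ for $i\le n$ and $w_{n+l}^{n+j}=\tau\,a_l\cdot c_j$, and let all other weights vanish. Both claims follow by differentiation. \epf

Each derivative of $\sigma$ is a nonzero analytic function, so we can fix $\theta_*$ with $\sigma^{(k)}(\theta_*)\ne0$ for all $k\ge0$.

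\begin{lemma}
\label{lem:poly}
Let $\mathcal M$ be closed. Every polynomial with monomials in $\mathcal M$ is the limit as $\kappa\to0$, in $C^1$ on compact sets, of linear combinations of the $\#\mathcal M$ units $\sigma(\theta_*+\kappa\,\nu\cdot v)$, where $v^\nu\in\mathcal M$.
\end{lemma}

\bpf Write $v^\nu=v_{i_1}\cdots v_{i_k}$. Taking forward differences with steps $\kappa v_{i_1},\dots,\kappa v_{i_k}$ gives
\[
\sum_{\nu'\le\nu}(-1)^{k-\sum_i\nu'_i}\binom{\nu}{\nu'}\sigma(\theta_*+\kappa\,\nu'\cdot v)
=\kappa^kv^\nu\int_{[0,1]^k}\sigma^{(k)}\Big(\theta_*+\kappa\sum_{l=1}^ks_lv_{i_l}\Big)\,ds .
\]
After division by $\kappa^k\sigma^{(k)}(\theta_*)$, the right-hand side is $v^\nu+O(\kappa)$ in $C^1$ on compact sets. \epf

By the Weierstrass theorem, it follows that every $C^1$ function on a cube is a $C^1$ limit of linear combinations of units.

\subsection{The Correction Neurons}
The corrections are produced by a \emph{clock}, with variables $(Z,\rho_1,\rho_2)\in\C\times\R^2$, which drives a \emph{channel}, with variables $(A,B)\in\C^2$. In each period of the clock, the argument of $B$ is approximately tripled. The use of two alternately updated variables is due to Branicky \cite{branicky}, and Kuznetsov \cite{kuznetsov} used alternately excited oscillators in the same way to realize an expanding circle map. Time in this subsection is denoted by $s$.

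\begin{lemma}
\label{lem:gen}
Let $0<\eta\le1/2$. There is a sigmoid field in $(Z,\rho_1,\rho_2,A,B)$ in which the clock equations involve only the clock variables and $14$ units, and have a solution of period $1$, while the channel equations use $51$ further units. There are also a linear combination $g$ of these $51$ units, increasing $C^1$ diffeomorphisms $\psi_0=\mathrm{id},\psi_1,\psi_2,\dots$ of $\R$, and a constant $C_0\ge1$, with the following properties. Let $g(s,z)$ be the value of $g$ when the clock follows its periodic solution and $A(0)=B(0)=e^{2\pi\ii z}$. Then for every $k\ge0$:

(G1) $3-\eta\le\psi_{k+1}'(z)/\psi_k'(z)\le3+\eta$;

(G2) $|g(s,z)|\le1+\eta$ and $|\partial_zg(s,z)|\le C_0\psi_k'(z)$ for $k\le s\le k+1$;

(G3) for each $\zeta\in\R$ and $\varsigma\in\{-1,1\}$ there is $z$ such that $|\psi_k(z)-\zeta|\le1$ and $|g(s,z)-\varsigma|\le\eta$ for all $s\ge k$.
\end{lemma}

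\bpf \emph{Step 1: a model system.} Let $G>0$ and $f(B)=\tfrac12B^3(5-3|B|^2)$, and consider
\begin{equation}
\label{eq:model}
\begin{gathered}
\dot Z=\left(\tfrac{\ii\pi}2+1-|Z|^2\right)Z,\qquad \dot\rho_1=-\rho_1+G(H_0-e^{-1}H_1),\qquad \dot\rho_2=-\rho_2+G(H_2-e^{-1}H_3),\\
\dot A=\rho_1\,(f(B)-A),\qquad \dot B=\rho_2\,(A-B).
\end{gathered}
\end{equation}
Here $H_j$ is the indicator function of the half-plane $L_j(Z):=\re(Ze^{-\ii\pi(2j+1)/4})-1/\sqrt2>0$. The first equation has the hyperbolic limit cycle $Z=e^{\ii\pi s/2}$, along which $H_j$ is the indicator of $j<s<j+1$ modulo $4$. The $4$-periodic solution $\rho_1$ equals $G(1-e^{-s})$ on $[0,1]$, equals $G(e^{1-s}-e^{-1})$ on $[1,2]$, and vanishes on $[2,4]$. Also $\rho_2(s)=\rho_1(s-2)$.

Put $\omega=\exp(-\int_0^2\rho_1\,ds)=e^{-G(1-1/e)}$. On $[0,2]$, $B$ is constant and $A$ moves to $\widehat A=f(B)+\omega(A-f(B))$. On $[2,4]$, $A$ is constant and $B$ moves along a straight segment to $\widehat A+\omega(B-\widehat A)$. As $G\to\infty$, the period map therefore converges, in $C^1$ on compact sets, to $(A,B)\mapsto(f(B),f(B))$. In the coordinates $B=re^{2\pi\ii\psi}$ and $\xi=(r-1,A-B)\in\R^3$, this limit is
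\[
(\psi,\xi)\longmapsto\left(3\psi,\ \left(\tfrac12r^3(5-3r^2)-1,\ 0\right)\right).
\]
Its second component vanishes at $\xi=0$ together with its first derivatives. Given a small $\lambda>0$, we choose $r_0\le\lambda$ so that, on the tube $|\xi|\le r_0$, this component has size at most $r_0/2$ and derivative at most $\lambda/2$.

\emph{Step 2: passage to a sigmoid field.} We write each polynomial right-hand side in Eq.~(\ref{eq:model}) as minus the corresponding variable plus a polynomial, and replace that polynomial using Lemma \ref{lem:poly}. We replace $H_j$ by $\sigma(L_j(Z)/\kappa)$. The result is a sigmoid field of rate $1$. The cubic equation for $Z$ uses $10$ units, and the $H_j$ use $4$. For the channel we use the following closed set:
\begin{itemize}
\item the $21$ monomials of degree at most $5$ in the two real components of $B$, each multiplied by $1$ or $\rho_1$;
\item the two components of $A$, each multiplied by $1$, $\rho_1$ or $\rho_2$;
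\item $\rho_2$, and $\rho_2$ times each component of $B$.
\end{itemize}
It has $42+6+3=51$ members. Let $g$ be the approximation to $\re B$ formed from the same units.

Now fix $G$ and let $\kappa\to0$. The hyperbolic cycle persists, its period $P_\kappa$ tends to $4$, and with a suitable phase it converges to $e^{\ii\pi s/2}$ uniformly on bounded intervals. The periodic solution of $\dot\rho=-\rho+I(s)$ is $\int_0^\infty e^{-s'}I(s-s')\,ds'$. By dominated convergence, the periodic solutions $\rho_1,\rho_2$ converge to those of the model. They are uniformly Lipschitz, so the convergence is uniform on bounded intervals. Continuous dependence for the channel equations and their variational equations now shows that trajectories starting in the tube converge uniformly for $0\le s\le5$, and that the period map converges in $C^1$.

Taking first $G$ large and then $\kappa$ small, we conclude that the period map on the tube has a lift
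\begin{equation}
\label{eq:T}
\mathcal T(\psi,\xi)=\left(3\psi+f_1(\psi,\xi),\,f_2(\psi,\xi)\right),\qquad |f_1|\le\lambda,\quad|f_2|\le r_0,\quad\|\nabla f_1\|,\|\nabla f_2\|\le\lambda,
\end{equation}
where $f_1,f_2$ are $1$-periodic in $\psi$ and the operator norms refer to the maximum norm. Moreover, throughout a period that starts at $(\psi,\xi)$,
\begin{equation}
\label{eq:segment}
g\ \text{ is within $O(\lambda)$ of the interval with endpoints }\cos2\pi\psi\text{ and }\cos6\pi\psi,
\end{equation}
with an absolute implied constant. We multiply the field by $P_\kappa$ to make the period $1$, and we take $\lambda$ to be a sufficiently small absolute multiple of $\eta$.

\emph{Step 3: the three properties.} Define $(\psi_k(z),\xi_k(z))=\mathcal T^k(z,0)$. If $|\xi_k'|\le\psi_k'$, then Eq.~(\ref{eq:T}) gives $|\psi_{k+1}'-3\psi_k'|\le\lambda\psi_k'$ and $|\xi_{k+1}'|\le\lambda\psi_k'\le\psi_{k+1}'$. By induction these inequalities hold for all $k$. This proves (G1) and shows that each $\psi_k$ is an increasing diffeomorphism.

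The first part of (G2) follows from Eq.~(\ref{eq:segment}). For $0\le s'\le1$, the value $g(k+s',z)$ is a smooth function of $(s',\psi_k,\xi_k)$, which does not depend on $k$ and is periodic in $\psi_k$. Its derivatives are bounded by compactness, and $|\xi_k'|\le\psi_k'$ gives the second part.

For (G3), choose $b\in\frac12\Z$ with $e^{2\pi\ii b}=\varsigma$ and $|b-\zeta|\le1/2$. The sets $J_l=\{z:|\psi_{k+l}(z)-3^lb|\le\lambda\}$, $l\ge0$, are nonempty compact intervals. They are nested, since $z\notin J_l$ implies $|\psi_{k+l+1}(z)-3^{l+1}b|>3\lambda-\lambda$. Take $z$ in their intersection. Since $3^lb\equiv b$ modulo $1$, Eq.~(\ref{eq:segment}) gives $|g(s,z)-\varsigma|\le\eta$ for all $s\ge k$. \epf

\subsection{The Network and Its Initial State}
We now prove Theorem \ref{thm:main}. It is known that a message can be written into the symbolic dynamics of a chaotic oscillator by small perturbations \cite{hayes}, and that finitely many bits per unit time can control an unstable system \cite{tatikonda}. The difficulty here is that a choice of bits cannot depend continuously on $x$. We overcome it by using $2n+1$ channels for each coordinate, and switching their bits on the shifted grids that Kolmogorov \cite{kolmogorov} introduced for his superposition theorem. At each $x$, at most $n$ of these channels are in the process of switching, and the remaining ones outweigh them.

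\medskip
\emph{Step 1: the network.} Put $M=2n+1$. Choose $0<\eta\le1/(4M)$ with $\log(3-\eta)>\alpha\log(3+\eta)$, and apply Lemma \ref{lem:gen}. Let $\mu_0$ be the rate of the resulting field, and let $C_2\ge1$ bound the sum of the absolute values of the coefficients of $g$. Put $C_1=MC_0$. Choose an integer $p\ge4C_1$ so large that
\begin{equation}
\label{eq:beta}
\beta:=6nMC_1(3+\eta)^p\qquad\text{satisfies}\qquad\beta^\alpha\le(3-\eta)^p .
\end{equation}
Let $\chi:\R^n\to[0,1]$ be smooth, equal to $1$ on $Q_{R+1}$, and supported in $Q_{R+2}$. Let $L\ge1$ be a common Lipschitz constant of the fields $\chi Y$, for all $Y$ within $C^1$ distance $1$ of $X$ on $Q_{R+2}$. Set
\[
h=\frac1{48MpL},\qquad\tau=\frac h{\mu_0},\qquad\delta=\frac{\varepsilon}{2MC_2}.
\]
Applying Lemma \ref{lem:poly} to $X(u)+u/\tau$, or to a polynomial approximation of it, we obtain such a $Y$ which is a sigmoid field of rate $1/\tau$ and satisfies $|Y-X|\le\delta/8$ on $Q_{R+2}$. For polynomial $X$ it has $\#\mathcal M$ units.

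We take one clock and $nM$ copies of the channel, indexed by $0\le i<M$ and $1\le j\le n$, and run them in the time $s=t/h$. Writing $g_{ij}$ for the function $g$ of channel $(i,j)$, we couple them to the outputs by
\begin{equation}
\label{eq:outputs}
u_j'=Y_j(u)+\delta\sum_{i=0}^{M-1}g_{ij}.
\end{equation}
The whole system is a sigmoid field of rate $1/\tau$, and Lemma \ref{lem:embed} turns it into a CTRNN. Counting units gives (c). In every state of the network $|g_{ij}|\le C_2$, and $\delta/8+MC_2\delta\le\varepsilon$. The units of $Y$ are evaluated at $y_{n+l}$ in place of $a_l\cdot u$. By Lemma \ref{lem:embed} the difference decays like $e^{-t/\tau}$, and it vanishes on the image of the linear map in that lemma. This gives (b), since $E$ will take values in that image.

\medskip
\emph{Step 2: two estimates.} For $x\in\R^n$ and $z=(z_{ij})\in\R^{nM}$, let $\bar u$ and $\bar x$ be the global solutions of
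\[
\bar u_j'=(\chi Y_j)(\bar u)+\delta\sum_ig(t/h,z_{ij}),\qquad\bar x'=(\chi X)(\bar x),\qquad\bar u(0)=\bar x(0)=x .
\]
Define the scaled error $D(s,x,z)=[\bar u(hs)-\bar x(hs)]/(h\delta)$. It satisfies $|\partial_sD_j-\sum_ig(s,z_{ij})|\le hL|D|+1/8$. Consequently,
\begin{equation}
\label{eq:speed}
\Big|\partial_sD_j-\sum_ig(s,z_{ij})\Big|\le\frac14\quad\text{and}\quad|\partial_sD|\le2M\qquad\text{whenever }|D|\le6Mp .
\end{equation}

Write $\Psi_k=\psi_{kp}$, acting on vectors componentwise. We claim that for $0\le s\le kp$,
\begin{equation}
\label{eq:sens}
|D(s,x,z)-D(s,\tilde x,\tilde z)|\le C_1|\Psi_k(z)-\Psi_k(\tilde z)|+\frac{2^{k+1}}{h\delta}\,|x-\tilde x| .
\end{equation}
To see this, first change $z$ with $x$ fixed. On the interval $[kp-l,kp-l+1]$, where $1\le l\le kp$, (G1) and (G2) show that each $g(\cdot,z_{ij})$ changes by at most $C_0(2/5)^l|\Psi_k(z)-\Psi_k(\tilde z)|$. By Gr\"onwall's inequality, the effect of this change is amplified by at most $e^{hLl}\le(5/4)^l$ up to time $kp$. Summing over $l$ and over the $M$ channels gives the first term. Next change $x$ with $z$ fixed. Each of $\bar u$ and $\bar x$ changes by at most $e^{hLkp}|x-\tilde x|\le2^k|x-\tilde x|$, which gives the second term.

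\medskip
\emph{Step 3: successive choices of $z$.} Put $\ell_k=\frac14h\delta\beta^{-k}$. We construct maps $z^k:\R^n\to\R^{nM}$, beginning with $z^0=0$, such that $D^k(x):=D(kp,x,z^k(x))$ and $z^k$ satisfy
\begin{gather}
\label{eq:I1}
|D^k(x)|\le3Mp\quad\text{for all }x,\\
\label{eq:I2}
|\Psi_k(z^k(x))-\Psi_k(z^k(\tilde x))|\le\frac1{2C_1}\quad\text{whenever }|x-\tilde x|\le\ell_k .
\end{gather}
Both hold for $k=0$. Suppose that they hold for some $k$. Since $\beta\ge2$, Eqs.~(\ref{eq:sens}) and (\ref{eq:I2}) give
\begin{equation}
\label{eq:osc}
|D^k(x)-D^k(\tilde x)|\le1\quad\text{whenever }|x-\tilde x|\le\ell_k .
\end{equation}

For $0\le i<M$, let $\phi_i:\R\to[0,1]$ rise linearly from $0$ to $1$ on $[\frac iM,\frac{i+1}M]$, equal $1$ on $[\frac{i+1}M,1+\frac iM]$, fall linearly to $0$ on $[1+\frac iM,1+\frac{i+1}M]$, and vanish elsewhere. For each $i$, the functions
\[
\phi_{i\nu}(x)=\prod_{m=1}^n\phi_i(x_m/\ell_k-\nu_m),\qquad\nu\in\Z^n,
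\]
form a partition of unity. The support of $\phi_{i\nu}$ lies within distance $\ell_k$ of its centre $x_{i\nu}$. We call $i$ \emph{good} for $x$ if $\phi_{i\nu}(x)=1$ for some $\nu$. This fails only if some $x_m/\ell_k$ lies in $(\frac iM,\frac{i+1}M)$ modulo $1$. Each of the $n$ coordinates excludes at most one $i$, so at least $n+1$ indices are good for $x$.

Let $\varsigma_{ij\nu}=-1$ if $D^k_j(x_{i\nu})>0$, and $\varsigma_{ij\nu}=1$ otherwise. By (G3) there are numbers $z_{ij\nu}$ with
\[
|\Psi_k(z_{ij\nu})-\Psi_k(z^k_{ij}(x_{i\nu}))|\le1,\qquad|g(s,z_{ij\nu})-\varsigma_{ij\nu}|\le\eta\quad(s\ge kp).
\]
We define $z^{k+1}$ by
\begin{equation}
\label{eq:next}
\Psi_k(z^{k+1}_{ij}(x))=\sum_\nu\phi_{i\nu}(x)\,\Psi_k(z_{ij\nu}).
\end{equation}
By Eq.~(\ref{eq:I2}), every value $\Psi_k(z_{ij\nu})$ which contributes at $x$ is within $3/2$ of $\Psi_k(z^k_{ij}(x))$. Hence
\begin{equation}
\label{eq:step}
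|\Psi_k(z^{k+1}(x))-\Psi_k(z^k(x))|\le2 .
\end{equation}
The contributing values also differ from one another by at most $3$. Each partial derivative of the right-hand side of Eq.~(\ref{eq:next}) is therefore at most $3M/\ell_k$ in absolute value, and its Lipschitz constant is at most $3nM/\ell_k$. By (G1), $\Psi_{k+1}\circ\Psi_k^{-1}$ has Lipschitz constant at most $(3+\eta)^p$. The definition of $\beta$ now gives Eq.~(\ref{eq:I2}) for $k+1$.

To prove Eq.~(\ref{eq:I1}) for $k+1$, fix $x$ and write $D(s)=D(s,x,z^{k+1}(x))$. By Eqs.~(\ref{eq:sens}) and (\ref{eq:step}), we have $|D(kp)-D^k(x)|\le2C_1\le p/2$. Equation (\ref{eq:speed}) and continuity then give
\begin{equation}
\label{eq:block}
|D(s)|\le3Mp+\tfrac p2+2Mp<6Mp\qquad(kp\le s\le(k+1)p).
\end{equation}
Now fix $j$. If $|D^k_j(x)|\le1$, then $|D_j((k+1)p)|\le1+p/2+2Mp\le3Mp$.

Suppose that $D^k_j(x)>1$. For each good $i$ we have $z^{k+1}_{ij}(x)=z_{ij\nu}$ for some $\nu$ with $|x-x_{i\nu}|\le\ell_k$, and $\varsigma_{ij\nu}=-1$ by Eq.~(\ref{eq:osc}). Thus, for $s\ge kp$,
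\[
\sum_ig(s,z^{k+1}_{ij}(x))\le-(n+1)(1-\eta)+n(1+\eta)=-1+M\eta\le-\tfrac34 .
\]
It follows from Eq.~(\ref{eq:speed}) that $-2M\le\partial_sD_j\le-1/2$ on $[kp,(k+1)p]$, and so
\[
-3Mp\le1-\tfrac p2-2Mp\le D_j((k+1)p)\le D_j^k(x)+\tfrac p2-\tfrac p2\le3Mp .
\]
The case $D^k_j(x)<-1$ is symmetric. This completes the induction.

\medskip
\emph{Step 4: the limit.} By Eq.~(\ref{eq:step}) and (G1), we have $|\Psi_k(z^{l+1})-\Psi_k(z^l)|\le2(3-\eta)^{-(l-k)p}$ for $l\ge k$. Hence $z^k$ converges uniformly to a map $z$, and
\begin{equation}
\label{eq:limit}
|\Psi_k(z(x))-\Psi_k(z^k(x))|\le4,\qquad|z(x)-z^k(x)|\le4(3-\eta)^{-kp}.
\end{equation}
For $kp\le s\le(k+1)p$, we combine Eq.~(\ref{eq:block}) with Eqs.~(\ref{eq:sens}) and (\ref{eq:limit}) at level $k+1$. This gives $|D(s,x,z(x))|\le6Mp+4C_1\le7Mp$. Therefore
\[
|\bar u(t)-\bar x(t)|\le7Mp\,h\delta\le\varepsilon\qquad\text{for all }t\ge0 .
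\]
Let $E(x)$ be the image, under the linear map of Lemma \ref{lem:embed}, of the state in which $u=x$, the clock is at time $0$ on its periodic solution, and $A_{ij}=B_{ij}=e^{2\pi\ii z_{ij}(x)}$. As long as the true solution stays in $Q_R$, it equals $\bar x$, and $\bar u$ stays in $Q_{R+1}$, where $\chi=1$. By uniqueness, $\bar u$ is then the output of the network started at $E(x)$. This proves (a).

Finally, suppose that $\ell_{k+1}<|x-\tilde x|\le\ell_k$. Then Eqs.~(\ref{eq:beta}), (\ref{eq:I2}), (\ref{eq:limit}) and (G1) give
\[
|z(x)-z(\tilde x)|\le9(3-\eta)^{-kp}\le9\beta^{-k\alpha}\le9\left(|x-\tilde x|/\ell_1\right)^\alpha .
\]
The last bound also holds for $|x-\tilde x|>\ell_0$, because $|z|\le4$. Thus $E$ is H\"older continuous with exponent $\alpha$, and Theorem \ref{thm:main} is proved. \epf

\subsection{Bianchi Type I Models}
When $N_1=N_2=N_3=0$, Eqs.~(\ref{eq:einstein}) reduce to
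\begin{equation}
\label{eq:typeI}
\Sigma_\pm'=-\tfrac32(2-\gamma)(1-\Sigma^2)\Sigma_\pm
\end{equation}
on the closed unit disc. The boundary is the Kasner circle, which consists of equilibria. For $\gamma<2$, every interior solution tends to the flat Friedmann--Lema\^itre point at the origin. For fixed $\gamma$, Theorem \ref{thm:main} with $n=2$ and $\#\mathcal M=10$ gives a network of $536$ neurons which follows all of these solutions for all $t\ge0$.

Even in this simple case, the hidden neurons must have dynamics of their own. Suppose that they are absent, as in \cite{kohli}, or are affine functions of the outputs, as happens when Lemma \ref{lem:embed} is applied directly to a fit of the vector field. The outputs then obey a closed equation
\begin{equation}
\label{eq:closed}
u'=Y(u)=-\Lambda u+c_0+\sum_{j=1}^mc_j\,\sigma(a_j\cdot u+\theta_j),\qquad u\in\R^2,
\end{equation}
with $\Lambda$ symmetric and positive definite. In the following, $\|\cdot\|$ is the Euclidean norm. The proof uses the complex poles of $\sigma$, a device familiar from Fefferman's work on the identification of networks \cite{fefferman}.

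\begin{proposition}
\label{prop:nogo}
Let $\gamma<2$. For every $m$ and all parameters in Eq.~(\ref{eq:closed}), the solutions $u(t)$ of Eq.~(\ref{eq:closed}) and $x(t)$ of Eq.~(\ref{eq:typeI}) satisfy
\[
\sup_{u(0)=x(0),\ \|x(0)\|\le1}\ \ \sup_{t\ge0}\|u(t)-x(t)\|\ge\tfrac12 .
\]
\end{proposition}

\bpf Suppose that the supremum is $\varepsilon<1/2$. An orbit of $Y$ through a point of the unit circle has $\|u\|\ge1-\varepsilon$ at all later times. An orbit through an interior point has $\limsup_{t\to\infty}\|u\|\le\varepsilon$. Hence no orbit meets both the circle and the open disc, and so $u\cdot Y(u)=0$ on the circle. By analytic continuation, this is an identity of meromorphic functions on the connected complex curve $u_1^2+u_2^2=1$.

Using $\sigma(-s)=1-\sigma(s)$ and changing $c_0$, we may assume that all $a_j$ and $c_j$ in the sum are nonzero, and that the pairs $(a_j,\theta_j)$ are distinct up to sign. Suppose that the sum is not empty. Relabel so that $\|a_1\|$ is maximal, and rotate so that $a_1=(\|a_1\|,0)$. For each odd prime $P$, choose a point of the curve at which $a_1\cdot u+\theta_1=\ii\pi P$. At this point $u_2=\pm\ii u_1+O(1/P)$. The function $(c_1\cdot u)\,\sigma(a_1\cdot u+\theta_1)$ has a pole there, since $c_1\cdot u$ vanishes on the curve only at real points.

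The poles of $\sigma$ are the odd multiples of $\ii\pi$. If $a_j$ is not parallel to $a_1$, then $|\re(a_j\cdot u)|\to\infty$ as $P\to\infty$, so the $j$th term is regular for large $P$. If $j\neq1$ and $a_j=ra_1$, the $j$th term can be singular only if $\theta_j=r\theta_1$ and $rP$ is an integer. The values $r=\pm1$ are then excluded by distinctness, and for $0<|r|<1$ at most one prime makes $rP$ an integer. For large $P$, the pole of the first term is therefore not cancelled, which is a contradiction.

The sum is thus empty, and $c_0\cdot u=u\cdot\Lambda u>0$ on the real circle. Replacing $u$ by $-u$ shows that this is impossible. \epf

\subsection{Bianchi Type II and Higher Models}
For Type II we have $K=N_1^2/12$. For Type VI$_0$, with $N_1=0$ and $N_2N_3<0$, we have $K=(|N_2|+|N_3|)^2/12$. By Eq.~(\ref{eq:omega}), every physical solution of Type I, II or VI$_0$ lies in $Q_4$ for all time. A single network from Corollary \ref{cor:einstein}, with $R=4$, therefore follows all of these solutions for all $t\ge0$ and all $\gamma$.

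Each such solution is also followed on the whole real line, from the singularity to the distant future, by some solution of the same network. Indeed, start the network at time $-k$ from $E(x(-k))$. The resulting states at time $0$ are bounded, because $E(Q_R)$ is compact and $|y_i|$ decreases whenever it exceeds $\sum_j|w_i^j|$. Any limit point of these states as $k\to\infty$ gives a solution with $|u(t)-x(t)|\le\varepsilon$ for all $t\in\R$.

The state spaces of Types VII$_0$, VIII and IX are unbounded, and Corollary \ref{cor:einstein} applies for as long as a solution stays in $Q_R$. This includes the Mixmaster regime. Ringstr\"om \cite{ringstrom} (see also \cite{heinzle}) proved that generic Type IX solutions, in vacuum or with $2/3<\gamma<2$, satisfy
\[
\Omega+N_1N_2+N_2N_3+N_3N_1\to0\qquad(t\to-\infty).
\]
All terms here are nonnegative, so Eq.~(\ref{eq:omega}) gives $\Sigma^2+\frac1{12}(N_1^2+N_2^2+N_3^2)\to1$. Each such solution therefore lies in $Q_4$ for all sufficiently negative $t$. From any such time, the network for the time-reversed equations follows it through its entire sequence of Kasner epochs, within $\varepsilon$ and with no reparametrization of time.

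The non-exceptional class B models, proposed as future work in \cite{kohli}, are covered as well. For a fixed group parameter, the Hewitt--Wainwright equations \cite{hewitt} have five variables and a compact state space, and are cubic in those variables and affine in $\gamma$. Theorem \ref{thm:main} again gives a network of $4110$ neurons which follows every solution for all $t\ge0$.

\section{Discussion of Results}
The parameters fitted in \cite{kohli} depend on $\gamma$ and on the sampled initial conditions. In Corollary \ref{cor:einstein} the weights depend on neither, and all of this dependence is carried by the initial state. Greater accuracy is obtained by changing the weights, with no additional neurons. The time constant, the clock and the channels are independent of $\varepsilon$. Since the error in Lemma \ref{lem:poly} is $O(\kappa)$ and the vector field has total degree four, weights of size $O(\varepsilon^{-4})$ suffice. We have not tried to minimize the number of neurons.

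The result does not conflict with sensitive dependence on initial conditions. The network is slightly wrong about the vector field, but its hidden initial state holds the corrections needed at every later time, with later corrections stored at finer scales. For the same reason, Theorem \ref{thm:main} is a statement about representation and does not provide a faster numerical solver. The map $E$ is constructed from the flow of $X$, and the infinite-time bound requires its exact value. If the initial state is rounded by a small amount $\epsilon_0$, Gr\"onwall's inequality preserves an accuracy of $2\varepsilon$ for a time of order $\log(\varepsilon/\epsilon_0)$. Part (b) of the theorem, on the other hand, holds for every initial state.

Our theorem covers more systems and more initial data than those of \cite{hanson,sagodi}, and it does so by using hidden state variables which are not functions of the current output. Proposition \ref{prop:nogo} shows that the usual construction, with hidden neurons tied affinely to the outputs, cannot give such a result even for the simplest anisotropic cosmology.

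\section{Conclusions}
We have proved that the solutions of any $C^1$ system which remain in a given bounded region can be followed for all time, to any accuracy, by one autonomous CTRNN whose initial state depends H\"older continuously on the data. For the Bianchi class A equations, and for each non-exceptional class B family, $4110$ neurons suffice for every accuracy and every $\gamma\in[0,2]$.

Several questions remain. Our construction gives every H\"older exponent below one, and we do not know whether $E$ can be made Lipschitz for the Mixmaster equations. We also do not know whether the number of correction neurons, which is quadratic in $n$ here, can be made linear. Finally, it would be interesting to treat the $G_2$ cosmologies, where the space of initial data is infinite-dimensional and the grid argument no longer applies.

\end{document}
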